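# Knapsack in O(TD) time by keeping every second item

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axiotis and Tzamos showed that 0-1 Knapsack with capacity $T$ and $D$ distinct weights can be solved deterministically in $O(TD)$ time, for all capacities up to $T$ at once. The known proofs reduce the problem to concave $(\max,+)$-convolution and then call the SMAWK matrix-searching algorithm. We give a short proof that needs neither and relies on no outside result. Keep every second item of each weight and solve that instance with half the capacity. The missing items of any one weight can then be put back in a single pass of the textbook dynamic program, with two choices per table entry.

## 1. The theorem and its earlier proofs

An instance has $n$ items, divided into classes $1,\dots,D$, and an integer capacity $T\ge1$. The items of class $i$ have the same positive integer weight $w_i$ and are listed by value:
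$$v_{i,1}\ge v_{i,2}\ge\cdots .$$
The position of an item in its list is its *rank*. For a set $X$ of items, $w(X)$ and $v(X)$ denote its total weight and total value. Arithmetic, comparisons and array accesses take unit time.

**Theorem** (Axiotis and Tzamos [2, Theorem 3.1]). *A deterministic algorithm computes $\max\{v(X): w(X)\le t\}$ for all $t=0,\dots,T$ in total time $O(TD)$.*

No bound on the weights or values is assumed. Within the same time, our algorithm also finds a maximizing set for every $t$, described by the number of items it takes from each class.

As in the proof in [2], the time is counted from the sorted lists. For unsorted input, both algorithms first group and sort the items, in $O(n\log n)$ time. Sorting is inherent in the task: when $D=1$, $w_1=1$ and $T=n$, the successive differences of the answers are the positive item values in sorted order.

### Earlier proofs

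Bellman's dynamic program [3] takes $O(Tn)$ time. Kellerer and Pferschy [8] processed a whole class at once, with a logarithmic overhead. Axiotis and Tzamos process a class in $O(T)$ time using SMAWK [1]. Chan [5] uses SMAWK similarly in approximation schemes.

The shortest proof I know is the version of Polak, Rohwedder and Węgrzycki [10, §2.2]. It indexes the table by exact weight, which avoids the sliding-window step of [2]. It has four steps.

1. Write the insertion of a class as a $(\max,+)$-convolution.
2. Split the table by residues modulo $w_i$, so that each piece is convolved with a concave sequence.
3. Express each such convolution as the row maxima of an implicit matrix, and verify the Monge inequality.
4. Find the row maxima in linear time by SMAWK.

The difficulty lies in step 4. SMAWK combines an amortized column-elimination procedure, a recursion on alternate rows, and an interpolation step. Replacing it by plain divide and conquer loses a logarithmic factor.

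Recent papers take the same route. These include Vaughn's simplified Knapsack algorithms [12, §2.1], which also spell out the care that infeasible entries need in step 3, and Seddighin and Seddighin [11, Fact 2.2].

### What is new

The bound is that of [2]. The algorithm and its proof are, to my knowledge, new. They use none of the four steps above, only two elementary exchange arguments and a geometric series.

The idea is as follows. Suppose the even ranks that an optimal set takes from some class are exactly 2, 4 and 6. Then it also takes ranks 1, 3 and 5, possibly rank 7, and nothing else from that class. So the even-ranked items of an optimal set determine the whole set up to one bit per class, and they carry at most half of its weight.

## 2. The proof

### 2.1 Two observations

We make two adjustments, once, at the start.

- Keep only the first $T$ items of each class. A set of weight at most $T$ has at most $T$ items, and it loses nothing by using the first items of each class.
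- Make the values in each class *strictly* decreasing. To do so, replace $v_{i,k}$ by the pair $(v_{i,k},-k)$, adding pairs coordinatewise and comparing them lexicographically. A set that maximizes the new value also maximizes the old one.

Call a set *optimal* if no set of exactly the same weight has greater value. It suffices to find an optimal set of every attainable weight $t\le T$. A running maximum over $t$ then gives the theorem.

Call an item *even* or *odd* according to its rank.

**(A)** *An optimal set $X$ consists of the first $x_i$ items of each class $i$, for some counts $x_1,\dots,x_D$.*

Otherwise we could exchange an item for a strictly more valuable one of the same weight. In particular, $X$ takes from class $i$ the first $\lfloor x_i/2\rfloor$ even items and the first $\lceil x_i/2\rceil$ odd items.

**(B)** *Let $X$ be optimal and let $J$ be any set of items. Suppose $S\subseteq J$ has the same weight as $X\cap J$ and at least its value. Then there is an optimal set $X'$ with $w(X')=w(X)$ and $X'\cap J=S$.*

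Indeed, take $X'=S\cup(X\setminus J)$.

### 2.2 The algorithm

A *table* has cells $0,\dots,T$. Cell $t$ is either blank or holds one set of weight $t$. To *offer* a set to a table is to store it in the cell for its weight, provided that this cell exists and is blank or holds a less valuable set.

```
Solve(I, T):
  if T = 0: return the table whose only cell holds the empty set
  A_0 := Solve(the even items of I, ⌊T/2⌋)
  for i = 1, ..., D:
      A_i := a blank table with cells 0, ..., T
      for each set S in A_{i-1}:
          y := the number of items of class i in S
          for q in {y, y+1}, if class i has at least q odd items:
              offer S ∪ {the first q odd items of class i} to A_i
  return A_D
```

In the recursive call, the surviving items of each class are ranked afresh as $1,2,\dots$. Their values are still strictly decreasing, and each class has at most $\lfloor T/2\rfloor$ items. Classes are allowed to be empty.

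### 2.3 Correctness

We show by induction on $T$ that the returned table holds an optimal set of every attainable weight $t\le T$. The case $T=0$ is clear, since weights are positive.

Let $T\ge1$ and fix an attainable weight $t\le T$. Let $J_i$ consist of all even items together with the odd items of classes $1,\dots,i$. Every set in $A_i$ is a subset of $J_i$.

**Claim.** *For each $i=0,\dots,D$ there is an optimal set $X$ of weight $t$ such that $X\cap J_i$ is stored in $A_i$.*

*Proof.* For $i=0$, take any optimal set $X$ of weight $t$, with counts $x_1,\dots,x_D$. By (A),
$$w(X\cap J_0)=\sum_j w_j\lfloor x_j/2\rfloor\le\lfloor T/2\rfloor .$$
By the induction on $T$, the table $A_0$ therefore holds a set with the same weight as $X\cap J_0$ and at least its value. Now (B), with $J=J_0$, gives the required optimal set.

For $i\ge1$, take the set $X$ given by the claim for $i-1$, again with counts $x_1,\dots,x_D$. Pass $i$ examines $S=X\cap J_{i-1}$. The items of class $i$ in $S$ are the even items that $X$ takes from that class, so $y=\lfloor x_i/2\rfloor$.

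By (A), $X\cap J_i$ consists of $S$ and the first $\lceil x_i/2\rceil$ odd items of class $i$. Since $\lceil x_i/2\rceil\in\{y,y+1\}$, this set is offered to $A_i$, and its weight is at most $t\le T$. At the end of the pass, $A_i$ therefore holds a set with the same weight as $X\cap J_i$ and at least its value. Now (B), with $J=J_i$, gives the required optimal set. ∎

Since $J_D$ contains all items, the claim for $i=D$ says that cell $t$ of $A_D$ holds an optimal set. This completes the induction on $T$.

### 2.4 Running time

The sets are never written out. A call returns each of its sets as a value and an array of $D$ counts, which determines the set by (A).

Within a call, each set in $A_i$ descends from one set in $A_0$, its *ancestor*. For $i\ge1$ we store only:

- the value of the set;
- a pointer to its ancestor;
- the number $q$ chosen for it in pass $i$.

Passes $1,\dots,i-1$ add no items of class $i$, so in pass $i$ the number $y$ is the ancestor's $i$-th count. Adding the first $q$ odd items of class $i$ increases the weight by $qw_i$ and the value by the prefix sum
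$$v_{i,1}+v_{i,3}+\dots+v_{i,2q-1}.$$
Each class has at most $T$ items, so listing the even items and tabulating these prefix sums takes $O(TD)$ time. Each offer then takes $O(1)$ time, and there are at most $2(T+1)D$ offers.

To recover the counts of a set in $A_D$, walk back through the tables. An entry in cell $u$ of $A_i$ with choice $q$ came from cell $u-qw_i$ of $A_{i-1}$. Its $i$-th count is $q$ plus the ancestor's $i$-th count. This takes $O(D)$ time per set.

A call with $T\ge1$ thus takes $O(TD)$ time apart from its one recursive call, and the call with $T=0$ takes $O(D)$ time. The total is
$$O\!\left(D\Big(T+\frac T2+\frac T4+\cdots\Big)+D\right)=O(TD).$$
This proves the theorem. ∎

## 3. Remarks

**Consequences.** The corollaries in [2] follow with the same convention on sorted input.

- If the weights are at most $M$, then $D\le M$ and we may assume $T\le nM$. This gives the bounds $O(TM)$ and $O(nM^2)$.
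- Suppose the values are positive integers at most $V$. Section 2 solves the exact-weight problem and never uses the signs of the values. Apply it with value as the weight, negated weight as the value, and capacity $nV$. In $O(nV^2)$ time this finds the least weight that attains each total value. The answer is the largest value whose least weight is at most $T$.

**Scope.** The algorithm uses $O(TD)$ words of memory, which is also the size of the count arrays it returns. If only the optimal values are wanted, the algorithm of [2] can be run in $O(T)$ working memory. Our argument also does not give a linear-time concave convolution with an arbitrary table. It shows that the theorem does not need one: all classes are halved together, so the capacity halves too, and no logarithmic factor arises.

**Related ideas.** Observation (A) is standard, and (B) is Bellman's principle of optimality. The other ingredients have the following relatives.

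- Recursing on every second element is a familiar device. SMAWK itself applies it to matrix rows.
- Halving the capacity is used for Unbounded Knapsack in [2, §3.2]. Bringmann [4] splits items at random so that each part needs a smaller capacity.
- Our recursion finds the counts $x_i$ one binary digit at a time. This resembles Lawler's binary splitting [9], which requires the items of a class to be identical.
- Letting the solution stored in a cell restrict the transitions out of that cell is in the spirit of witness propagation, due to Deng, Mao and Zhong [6]. Jin [7] extended that method to 0-1 Knapsack, using dyadic ranges of ranks together with SMAWK.
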